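\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{{\sf K}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Hecke eigensystems (mod $p$) including the operators at $p$]{Hecke eigensystems (mod $p$) of Hodge type and algebraic modular forms, including the Hecke operators at $p$}
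\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura varieties, Hecke eigensystems, algebraic modular forms, ordinary forms, trace formula}

\begin{abstract}
We extend the correspondence between mod $p$ Hecke eigensystems of a group of Hodge type and those of its definite inner form so that it includes the Hecke operators at $p$. The cusp forms that occur lie in degrees of coherent cohomology determined by the inner form. We show that the same statement for holomorphic forms is false.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By evaluating modular forms at supersingular points, Serre \cite{Serre} found that $\GL_2$ and the definite quaternion algebra of discriminant $p$ have the same Hecke eigensystems modulo $p$. Functions on such definite groups are the algebraic modular forms of Gross \cite{Gross}. Ghitza \cite{Ghitza} carried the result over to Siegel modular forms, and Reduzzi \cite{Reduzzi} to certain PEL data. Building on work of Goldring and Koskivirta \cite{GK}, Terakado and Yu \cite[Thm.~0.1]{TY} proved it for Shimura data $(G,X)$ of Hodge type, under a condition on the boundary. Their definite group is the inner form $I$ of $G$ attached to the basic Newton stratum. There is also a $p$-adic version for $\GL_2$ by Howe \cite{Howe}, a version for other Hecke-stable subschemes by Reppen \cite{Reppen}, and a refinement for Shimura curves by Fam and Ghitza \cite{FG}.

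All these results concern the Hecke operators away from $p$. In Serre's case little is lost, since $I(\Q_p)$ is compact modulo its center. In general $I_{\Q_p}$ is isotropic, so both sides carry non-trivial Hecke operators at $p$. Their eigenvalues record, among other things, for which parabolic subgroups a form is ordinary. In this paper we extend the correspondence to these operators.

We need some notation. Let $(G,X)$ be of Hodge type and let $p>2$ be a prime at which $G$ is unramified. Put $k=\overline\F_p$ and fix an isomorphism $\C\cong\overline\Q_p$. Let $\K=\K_p\K^p$, where $\K_p=G(\Z_p)$ is hyperspecial and $\K^p=\prod_\ell\K_\ell$ is neat. We assume that $\K_q$ is an Iwahori subgroup for one prime $q\ne p$ at which $G$ is split. Every tame level contains one of this kind. Let $\cH$ be the prime-to-$p$ Hecke algebra (\S\ref{ssord}).

Let $T$ be a maximally split maximal torus of $G_{\Z_p}$, with roots $\Phi\supset\Phi^+$. For a standard Levi subgroup $M$ of $G_{\Q_p}$, let $A_M$ be its split center and $\Lambda_M^+$ the set of dominant cocharacters of $A_M$. We call $M$ \emph{relevant} if it comes from a Levi subgroup of $I_{\Q_p}$. If $M_0$ is the smallest such group, then $A_{M_0}$ is identified with a maximal split torus of $I_{\Q_p}$.

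A \emph{Hodge cocharacter} is an element $\mu\in X_*(T)$ conjugate to $\mu_h$ for $h\in X$. For such a $\mu$ and a dominant weight $\lambda$ there is a space $H(\mu,\lambda)$ of cusp forms on $G$ (\S\ref{sscusp}). It contributes to the coherent cohomology of the Shimura variety in degree
\[i(\mu)=\#\{\alpha\in\Phi^+:\pr{\alpha,\mu}=1\}.\]
Holomorphic forms are the case $i(\mu)=0$. We call $\mu$ \emph{$M$-balanced} if
\[(\mu,\nu):=\sum_{\alpha\in\Phi}\pr{\alpha,\mu}\pr{\alpha,\nu}=0\quad\text{for all }\nu\in X_*(A_M).\]
Fix any constant $c_0\ge 3|\Phi^+|+4$, and call $\lambda$ \emph{deep} if $\pr{\lambda,\alpha^\vee}\ge c_0$ for all simple roots $\alpha$.

On the definite side, let $U_r\subset I(\Q_p)$, $r\geq 1$, be the Moy--Prasad subgroups at a point of the apartment of $A_{M_0}$, and put
\[M^{\rm alg}(I,U_r\K^p)=\{f:I(\Q)\backslash I(\A_f)/U_r\K^p\to k\}.\]
For $\nu\in\Lambda^+_{M_0}$ put $a_\nu=\nu(p)^{-1}$. The symbol $T_\nu$ acts on $H(\mu,\lambda)^\K$ by the normalized operator $p^{\pr{\lambda,\nu}}[\K_pa_\nu\K_p]$, and on $M^{\rm alg}(I,U_r\K^p)$ by $[U_ra_\nu U_r]$. The eigenvalues on $H(\mu,\lambda)^\K$ are $p$-integral, so they can be reduced to $k$.

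\begin{thm}\label{main}
Let $M_*$ be a relevant Levi subgroup and let $\mu$ be an $M_*$-balanced Hodge cocharacter; such a $\mu$ always exists. Then the systems of eigenvalues {\rm (mod $p$)} of the algebra $\cH[T_\nu:\nu\in\Lambda_{M_*}^+]$ on
\begin{equation}\label{cuspside}
\bigoplus_{\lambda\ {\rm deep}}H(\mu,\lambda)^\K
\end{equation}
coincide with its systems of eigenvalues on
\begin{equation}\label{algside}
\bigoplus_{r\ge1}M^{\rm alg}(I,U_r\K^p).
\end{equation}
\end{thm}

There is no hypothesis on the boundary, and none on the eigensystem. In particular, Eisenstein, endoscopic and non-ordinary systems are allowed.

For $M_*=G$ every $\mu$ is balanced. The prime-to-$p$ systems in \eqref{algside} are those of the algebraic modular forms in \cite{TY}, because they do not depend on the choice of a pro-$p$ level at $p$. So the case $M_*=G$, $i(\mu)=0$ is the theorem of Terakado and Yu, stated for reductions of cusp forms. For $M_*=M_0$ the theorem covers all the operators $T_\nu$ that exist on $I$. For $G=\GSp_{2g}$ one has $M_0^{\rm der}=\SL_2^{\lceil g/2\rceil}$, and there are $M_0$-balanced cocharacters in each degree from $\lfloor g^2/4\rfloor$ to $\dim X-\lfloor g^2/4\rfloor$. When $g$ is even, the classical operator $T(p)$ is among the $T_\nu$, up to a central operator.

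One would like to keep $i(\mu)=0$ for every $M_*$. This is impossible.

\begin{thm}\label{counter}
Let $(G,X)$ be the Hilbert--Blumenthal datum of $\Q(\sqrt3)$. For a suitable level and infinitely many $p$, some system of eigenvalues of $\cH[T_\nu:\nu\in\Lambda^+_{M_0}]$ on \eqref{algside} does not come from any holomorphic cusp form of level $\K$ and deep weight.
\end{thm}

Theorem \ref{main} has two limitations. It concerns reductions of cusp forms of characteristic zero, and says nothing about operators at $p$ on torsion classes. Also, we can remove the Iwahori level at $q$ only for generic systems (Remark \ref{removeq}).

The proof has three steps. A system of eigenvalues is ordinary for a unique smallest Levi subgroup $M\supset M_*$. We first express its multiplicity through $p$-adic limits of Arthur's trace formula for a single discrete series (\S\S\ref{sec:tf}--\ref{sec:lim}).

Next we insert an Euler--Poincar\'e function of $M$. If $\mu$ is balanced, the terms that survive in the limit are special points with basic reduction. They match the conjugacy classes of $I(\Q)$ directly, so neither stabilization nor the fundamental lemma is needed. This shows that the multiplicities in \eqref{cuspside} have maximal growth in $\lambda$ when the system occurs on $I$ (Proposition \ref{compare}).

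Finally we must exclude systems that occur in \eqref{cuspside} with smaller growth. We show that a suitable sum of multiplicities is a harmonic polynomial in $\lambda$. Schmid's character identity gives it the wrong sign on the walls of the Weyl chamber, and this forces it to have maximal degree (Corollary \ref{positive}).

Several ingredients have earlier sources. Limits of trace formulas in the $p$-adic topology go back to Koike \cite{Koike}; see also Urban \cite{Urban}. The use of Euler--Poincar\'e functions to compare inner forms is due to Kottwitz \cite{Kottwitz}. That each degree of coherent cohomology has its own ordinary part is the principle behind the higher Hida and Coleman theories of Boxer and Pilloni \cite{BP}. For $M_0=T$, the balanced cocharacters are the weights that give Tate classes in the work of Xiao and Zhu \cite{XZ}. Geometric Jacquet--Langlands correspondences of a different kind are constructed there and in \cite{vHS}.

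\section{Cusp forms and Hecke operators at $p$}

Let $O\subset\overline\Q_p$ be the valuation ring. For $x$ in $k$ or $O$, let $[x]\in O$ be the Teichm\"uller representative. Put $d=\dim_\C X$. We write $W$ for the absolute Weyl group, $\rho$ for half the sum of the positive roots, and $w\cdot\lambda=w(\lambda+\rho)-\rho$. For $\Sigma\subset\Phi^+$ put $\lambda_\Sigma=\lambda-\sum_{\beta\in\Sigma}\beta$. If $\lambda$ is deep, then $\lambda_\Sigma$ and $\lambda_\Sigma+\alpha$ are strictly dominant for every root $\alpha$.

Standard parabolic subgroups $P=MN$ contain the \emph{negative} root groups. Let $\Lambda_M^{++}$ be the set of $\nu\in\Lambda_M^+$ with centralizer $M$. For such $\nu$, conjugation by $a_\nu$ contracts $N$.

\subsection{The inner form and special points}
Let $I$ be the group of tensor-preserving self-quasi-isogenies of a basic $k$-point, as in \cite{TY}. The basic stratum is a single isogeny class, $I$ is an inner form of $G$, and $I(\R)$ is compact modulo scalars. There is an identification $I(\A_f^p)=G(\A_f^p)$ which agrees with the inner twisting up to inner automorphisms over each $\overline\Q_\ell$ (\cite[Thm.~3.3.2]{HP}, \cite[Cor.~7.2.16]{XZ}).

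For a cocharacter $\mu$ of a $\Q_p$-torus, let $\bar\mu$ be its average under ${\rm Gal}(\overline\Q_p/\Q_p)$. We use the following results; see \cite[Lem.~2.2.2, Thm.~2.2.3 and its proof]{Kisin} and \cite[\S5.7]{KSZ}.

\begin{thm}\label{special}
{\rm (1)} Every maximal torus of $I_{\Q_p}$ has a cocharacter $\mu$ in the Hodge class such that $\bar\mu$ is central.

{\rm (2)} Let $S\subset G$ be a maximal $\Q$-torus through which $h\in X$ factors. If $\bar\mu_h$ is central, then this special point has basic reduction. Hence there is an embedding $S\to I$ which is $G(\A_f^p)$-conjugate to $S\subset G$.

{\rm (3)} Let $S\subset I$ be a maximal $\Q$-torus, and let $\mu\in X_*(S)$ be in the Hodge class with $\bar\mu$ central. Then there is an embedding $S\to G$, conjugate under $G(\A_f^p)$ to $S\subset I$, which takes $\mu$ to $\mu_h$ for some $h\in X$.
\end{thm}

Apply (1) to a torus containing $A_{M_0}$. For $\nu\in X_*(A_{M_0})$ we get $(\mu,\nu)=(\bar\mu,\nu)=0$. Thus $M_0$-balanced Hodge cocharacters exist, and they are $M$-balanced for every relevant $M$.

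\subsection{Cusp forms}\label{sscusp}
A \emph{marking} of a maximal torus $S$ of $G$ is an isomorphism $j:S_\C\to T_\C$ induced by an inner automorphism. For tori of $I$ we first apply the inner twisting. A marking of $S\subset G_\R$ is \emph{$\mu$-special} if $j^{-1}\mu=\mu_h$ for some $h\in X$; this forces $S$ to be elliptic. For dominant $\lambda$, let $\pi_{\mu,\lambda}$ be the discrete series of $G(\R)$ whose character on an elliptic torus is
\begin{equation}\label{ellchar}
\gamma\longmapsto(-1)^d\sum_{j\ \mu\text{-special}}\frac{e^\lambda}{\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})}(j\gamma).
\end{equation}
We put $H(\mu,\lambda)=\Hom(\pi_{\mu,\lambda}^\vee,\mathcal A_{\rm cusp}(G))$. This is an admissible representation of $G(\A_f)$. It embeds in the coherent cohomology of degree $i(\mu)$ \cite{Harris}. It also embeds in the Betti cohomology $H^d({\rm Sh},V_\lambda)$, where $V_\lambda$ has highest weight $\lambda$ \cite{Borel}.

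The second embedding provides lattices. Let $\mathcal L\subset V_\lambda$ be an $O$-lattice stable under a compact open subgroup $K\subset G(\Q_p)$. Intersecting with the image of $H^d({\rm Sh}_{K\K^p},\mathcal L)$ gives a lattice in $H(\mu,\lambda)^{K\K^p}$. It is stable under the Hecke operators away from $p$, and under $x[KgK]$ for each scalar $x$ with $xg\mathcal L\subset\mathcal L$.

\subsection{Ordinary systems of eigenvalues}\label{ssord}
Let $\cH$ be the commutative ring generated by the integral spherical Hecke algebras at the primes $\ell\ne p$ where $\K_\ell$ is hyperspecial, and by the operators $[\K_q\eta(q)\K_q]$. Here $\eta$ runs over the cocharacters of a split maximal torus of $G_{\Q_q}$ that are dominant with respect to $\K_q$. These last operators are multiplicative in $\eta$, and they are invertible in the Iwahori--Hecke algebra over $\Z[1/q]$. Fix one of them, $f_q$, with $\eta$ regular.

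Let $M$ be a standard Levi subgroup and $C\subset M(\Q_p)$ a compact open subgroup. Multiplying $C$ by a small Moy--Prasad subgroup at a point fixed by $C$, we get a compact open subgroup $K_C=\bar N_0CN_0$ of $G(\Q_p)$ with an Iwahori decomposition. For $C=M(\Z_p)$ we may instead take the parahoric subgroup attached to $P$. The operators
\[u_\nu=p^{\pr{\lambda,\nu}}[K_Ca_\nu K_C],\qquad\nu\in\Lambda_M^+,\]
on $H(\mu,\lambda)^{K_C\K^p}$ are multiplicative in $\nu$. The subspace on which they are invertible is the space of $C\K^p$-invariants in the Jacquet module. Taking $C$ small, we see from \S\ref{sscusp} that their eigenvalues lie in $O$.

An \emph{$M$-ordinary system} is a homomorphism $\theta:\cH[\Lambda_M^+]\to k$ which is non-zero on $f_q$ and on all $u_\nu$. Let $m_\theta(\mu,\lambda,C)$ be its multiplicity in the reduction of $H(\mu,\lambda)^{K_C\K^p}$. It does not depend on the choice of $K_C$, and it does not decrease when $C$ shrinks. If $M$ comes from $M'\subset I_{\Q_p}$ and $C'\subset M'(\Q_p)$ is compact open, we define $m'_\theta(C')$ in the same way, using functions on $I(\Q)\backslash I(\A_f)$ and $\lambda=0$.

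Let $\mathcal S$ be the semigroup of pairs $t=(f,\nu)$, where $\nu\in\Lambda_M^{++}$ and $f$ is the product of $f_q$ with a non-negative function in $\cH$. It acts by $fu_\nu$. Unless we say otherwise, \emph{limits are taken in $\overline\Q_p$ along the sequence $n=p^{i!}$}. Since $x^n\to[x]$ for $x\in O$, we have
\begin{equation}\label{brauer}
\lim\tr\big(t^n\mid H(\mu,\lambda)^{K_C\K^p}\big)=\sum_\theta m_\theta(\mu,\lambda,C)\,[\theta(t)].
\end{equation}
The functions $t\mapsto[\theta(t)]$ are distinct non-zero characters of $\mathcal S$, so they are linearly independent. Therefore a linear relation among finitely many limits \eqref{brauer}, valid for all $t$, holds for each $\theta$ separately.

\subsection{Hyperspecial level}
The next lemma is of a type familiar from Hida theory.

\begin{lemma}\label{hyper}
Let $\lambda$ be strictly dominant. There is a lattice in $H(\mu,\lambda)^\K$ stable under $\cH$ and all $T_\nu$, and $T_\nu T_{\nu'}=T_{\nu+\nu'}$ on its reduction. An $M$-ordinary system $\theta$, with $T_\nu$ in place of $u_\nu$, has multiplicity $m_\theta(\mu,\lambda,M(\Z_p))$ in this reduction.
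\end{lemma}
\begin{proof}
Let $\mathcal B\subset\K_p$ be the standard Iwahori subgroup. Let $\bigoplus_\chi\mathcal L_\chi$ be the weight decomposition of a $G(O)$-stable lattice in $V_\lambda$. For small rational $\epsilon>0$, the lattice $\mathcal L=\bigoplus_\chi p^{\epsilon\pr{\chi,\rho^\vee}}\mathcal L_\chi$ is stable under $\mathcal B$. It gives a lattice $H^\circ\subset H(\mu,\lambda)^{\mathcal B\K^p}$.

For $\nu\in\Lambda_M^{++}$ put $T'_\nu=p^{\pr{\lambda,\nu}}\sum_w[\mathcal Bwa_\nu\mathcal B]$, where $w$ runs over the elements of the relative Weyl group with $w\Phi_M^+\subset\Phi^+$. The element $p^{\pr{\lambda,\nu}}wa_\nu$ maps the $\chi$-part of $\mathcal L$ to $p^x$ times the $w\chi$-part, where
\[x=\pr{\lambda-\chi,\nu}+\epsilon\pr{\chi,\rho^\vee-w^{-1}\rho^\vee}.\]
If the first term is non-zero, then $x>0$ because $\epsilon$ is small. Otherwise $\chi$ lies in the convex hull of $W_M\lambda$. Since $\rho^\vee-w^{-1}\rho^\vee$ is a sum of positive coroots outside $M$, we then have $x>0$ unless $w=1$. Hence $T'_\nu$ preserves $H^\circ$ and agrees with $u_\nu$ on $H^\circ\otimes k$.

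Let $K_P$ be the parahoric subgroup attached to $P$. The elements $wa_\nu$ have minimal length in their cosets modulo the finite Weyl group, and $\K_p\cap a_\nu^{-1}\K_pa_\nu\subset K_P$. So the natural maps
\[\textstyle\bigsqcup_w\mathcal Bwa_\nu\mathcal B/\mathcal B\to\K_pa_\nu K_P/K_P\to\K_pa_\nu\K_p/\K_p\]
are bijective. Thus $T'_\nu$ equals $T_\nu$ on $\K_p$-invariants, and it maps $K_P$-invariants to $\K_p$-invariants. Intersect these two spaces with $H^\circ$ and reduce. On the smaller one, $T_\nu=u_\nu$ for all $\nu$. On the quotient, $u_\nu=0$ for $\nu\in\Lambda_M^{++}$. The lemma follows.
\end{proof}

\section{Discrete series characters and the trace formula}\label{sec:tf}

\subsection{Characters}
Let $\gamma\in G(\R)$ be strongly regular, with centralizer $S$. By Harish-Chandra's formula (\cite{HC}; see \cite{Herb} and \cite[Ch.~XIII]{Knapp}), the character of $\pi_{\mu,\lambda}$ is
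\begin{equation}\label{char}
\Theta_{\mu,\lambda}(\gamma)=\sum_jc_\mu(\gamma,j)\,\frac{e^\lambda}{\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})}(j\gamma).
\end{equation}
The sum is over all markings of $S$. The $c_\mu(\gamma,j)$ are bounded integers, independent of $\lambda$, with the following properties.
\begin{itemize}
\item[(C1)] They are constant on each connected component of the set of elements of $S(\R)$ at which no real root equals $1$. In particular they do not change when $\gamma$ is replaced by an odd power.
\item[(C2)] If $\beta\in\Phi$ and $\beta\circ j$ is imaginary, then $c_{s_\beta\mu}(\gamma,s_\beta j)=c_\mu(\gamma,j)$.
\item[(C3)] If $S$ is not elliptic and $c_\mu(\gamma,j)\ne0$, then $\pr{\alpha,j^{-1}\mu}\ne0$ for some real root $\alpha$ of $S$.
\end{itemize}
To read off (C2) and (C3), recall the shape of the formula. Let $Z$ be the connected centralizer of the compact part of $\gamma$ and of the maximal compact subtorus of $S$. Its roots are real. The character vanishes at $\gamma$ unless $Z$ contains an elliptic torus of $G$. The markings that occur are the $Z(\C)$-conjugates of the $\mu$-special markings of that torus. Up to a fixed sign, their coefficients are discrete series constants of $Z$. These depend only on $j^{-1}\mu$ and on the roots of $Z$ that $j$ makes positive, which gives (C2). If $S$ is not elliptic, then $Z^{\rm der}(\R)$ is not compact, so $\mu_h$ is not central in $Z$. This gives (C3).

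We use \eqref{char} to define $\Theta_{\mu,\lambda}$ for all $\lambda\in X^*(T)$. Let $\lambda$ be dominant and $\alpha$ simple. Schmid's identities (\cite{Schmid}; see also \cite[Ch.~XII]{Knapp}) describe the sum
\begin{equation}\label{schmid}
\Theta_{\mu,\lambda}+\Theta_{s_\alpha\mu,\,s_\alpha\cdot\lambda}.
\end{equation}
It is zero if $\pr{\alpha,\mu}=0$. Otherwise it is a sum of characters parabolically induced from discrete series of a real Levi subgroup of split corank one. These discrete series have infinitesimal character in $W(\lambda+\rho)$, and their central characters need not be unitary.

\subsection{The trace formula}
For a reductive $\Q$-group $L$, let $A^\Q_L$ be its $\Q$-split center. Call a $\Q$-torus $S$ \emph{cuspidal} if $S/A_S^\Q$ is anisotropic over $\R$. Then $S(\Q)$ is discrete and cocompact in $S(\A_f)$. Call $F\in C_c^\infty(L(\A_f))$ \emph{regular} if it is supported on elements whose $q$-component is strongly regular semisimple. For a class function $\Theta$ put
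\[\cG^L(F,\Theta)=\sum_\gamma\varepsilon(\gamma)\vol(S(\Q)\backslash S(\A_f))\,O_\gamma(F)\,\Theta(\gamma).\]
Here $\gamma$ runs over the strongly regular conjugacy classes of $L(\Q)$ with cuspidal centralizer $S$, $O_\gamma$ is the orbital integral, and $\varepsilon(\gamma)=(-1)^{\dim A_S^\Q/A_L^\Q}$. The sum is finite. We write $\cG=\cG^G$.

\begin{thm}[Arthur]\label{arthur}
Suppose that $A_L^\Q$ is the $\R$-split center of $L$. Let $\pi$ be a discrete series of $L(\R)$ whose infinitesimal character pairs with every coroot to an integer other than $0,\pm1$. For regular $F$,
\[\tr\big(F\mid\Hom(\pi^\vee,\mathcal A_{\rm cusp}(L))\big)=\cG^L(F,\Theta_\pi).\]
\end{thm}

This is the invariant trace formula \cite[Thm.~7.1]{Arthur88} for the product of $F$ with a pseudo-coefficient of $\pi^\vee$, in the form of \cite[\S\S3--4]{Arthur89}. On the spectral side, the condition on the infinitesimal character leaves only the discrete spectrum. In it only $\pi^\vee$ contributes \cite{SR}, and it occurs only in cusp forms \cite{Wallach}. On the geometric side, only strongly regular classes meet the support of $F$. Their archimedean weighted orbital integrals vanish unless $S$ is cuspidal, and are then given by $\Theta_\pi$ \cite{Arthur76}. The Weyl discriminants cancel by the product formula.

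\subsection{Crossing a wall}

\begin{lemma}\label{wall}
Let $\lambda$ be strictly dominant and $\alpha$ simple. There is an admissible representation $\mathcal E_\alpha(\mu,\lambda)$ of $G(\A_f)$ such that, for all regular $F$,
\[\cG(F,\Theta_{\mu,\lambda}+\Theta_{s_\alpha\mu,\,s_\alpha\cdot\lambda})=-\tr(F\mid\mathcal E_\alpha(\mu,\lambda)).\]
\end{lemma}
\begin{proof}
By the description of \eqref{schmid}, it suffices to treat one character $\Theta$ induced from a discrete series $\sigma$ of a real Levi subgroup $L$ of corank one. Write $L_g=gLg^{-1}$, write $\sigma_g$ for the conjugate of $\sigma$, and let $D$ denote the Weyl discriminant. Then
\[|D^G(\gamma)|_\infty^{1/2}\,\Theta(\gamma)=\sum_{g\in G(\R)/L(\R),\ \gamma\in L_g}|D^{L_g}(\gamma)|_\infty^{1/2}\,\Theta_{\sigma_g}(\gamma).\]
If $\gamma$ has cuspidal centralizer $S$, the split center of each such $L_g$ lies in $A_S^\Q$. So it is $\Q$-split, and $L_g$ is a rational Levi subgroup. The cosets $g$ with this property form finitely many $G(\Q)$-orbits, with stabilizers $L_g(\Q)$.

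Let $F_g$ be the normalized constant term of $F$ on $L_g$. It is regular, and $|D^G(\gamma)|_f^{1/2}O_\gamma(F)=|D^{L_g}(\gamma)|_f^{1/2}O_\gamma(F_g)$. The sign $\varepsilon(\gamma)$ changes when we pass from $G$ to $L_g$. By the product formula,
\[\cG(F,\Theta)=-\sum_g\cG^{L_g}(F_g,\Theta_{\sigma_g}),\]
where $g$ runs over the orbits. By Theorem \ref{arthur}, each summand is the trace of $F$ on the representation induced from $\Hom(\sigma_g^\vee,\mathcal A_{\rm cusp}(L_g))$.
\end{proof}

\section{$p$-adic limits of traces}\label{sec:lim}

Fix $M$, $C$ and $t=(f,\nu)\in\mathcal S$. Put $a=a_\nu$ and $F_n=f^n\otimes[K_Ca^nK_C]$.

\subsection{Orbital integrals and cycles}
Every $g\in K_Ca^nK_C$ is conjugate into $a^nC$ by an element of $K_C$ that is unique modulo $C$ (cf.\ \cite{Casselman}). Indeed, $g$ contracts $N_0\bar P/\bar P$ and $g^{-1}$ contracts $\bar N_0P/P$, and one moves the two fixed points to the origins. The same fact at $q$ shows that $F_n$ is regular.

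Make $Y=G(\A_f^p)/\K^p\times G(\Q_p)/C$ into a directed graph, with $f(g^{-1}g')$ edges from $(g,g_p)$ to $(g',g_pa)$. An \emph{$n$-cycle} is a $G(\Q)$-orbit of pairs consisting of an element $\gamma$ as in the definition of $\cG$ and a path of length $n$ from some $y$ to $\gamma y$. Let $\cN_n(\gamma,C)$ be the number of $n$-cycles over the class of $\gamma$. By neatness $S(\Q)$ acts freely on $Y$, so
\begin{equation}\label{count}
\cN_n(\gamma,C)=\vol(S(\Q)\backslash S(\A_f))\,O_\gamma(F_n).
\end{equation}
If this is non-zero, then $\gamma=\nu_\gamma(p)^{-n}m_\gamma$, where $\nu_\gamma\in X_*(S)$ is $G(\Q_p)$-conjugate to $\nu$ and $m_\gamma\in S(\Q_p)$ is compact. After conjugating $\nu_\gamma$ to $\nu$, the factor at $p$ in \eqref{count} is the orbital integral of $1_{a^nC}/\vol(C)$ on $M(\Q_p)$. We call $\gamma$ \emph{residually trivial} if $m_\gamma$ is topologically unipotent.

An $m$-cycle $z$ over $\gamma$ has an iterate $z^r$, which is an $mr$-cycle over $\gamma^r$. The following is a form of the classical congruences for periodic points (cf.\ \cite{Dold}).

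\begin{lemma}\label{cycle}
Let $\varphi$ be a bounded $\overline\Q_p$-valued function on cycles, invariant under moving the starting point along the path. Suppose that $\varphi(z^{p^i})\to0$ as $i\to\infty$, for every cycle $z$. Then the sum of $\varphi$ over the $n$-cycles tends to $0$.
\end{lemma}
\begin{proof}
The cycles over $\gamma$ are the closed paths in $S(\Q)\backslash Y$ with holonomy $\gamma$, and $\Z/n$ rotates them. An orbit of size $m$ consists of iterates of primitive $m$-cycles. So the sum equals $\sum_{m\mid n}m\sum_z\varphi(z^{n/m})$, where $z$ runs over the finitely many primitive $m$-cycles up to rotation. For fixed $m$ the inner sum tends to $0$. The inner sums are uniformly bounded, and $m$ is a power of $p$. The lemma follows.
\end{proof}

\begin{lemma}\label{level}
Let $c(\gamma)$ be a bounded class function with $c(\gamma^p)=c(\gamma)$. Put $R_n(C)=\sum c(\gamma)\cN_n(\gamma,C)$, summed over residually trivial $\gamma$. Then
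\[\vol(C)R_n(C)-\vol(C_1)R_n(C_1)\to0\]
for any two compact open subgroups $C,C_1$ of $M(\Q_p)$.
\end{lemma}
\begin{proof}
It suffices to treat the case where $C_1$ is normal in $C$. A cycle for $C$ has a monodromy in $C/C_1$, namely the image of a conjugate of $m_\gamma$. It lifts to $[C:C_1]$ cycles for $C_1$ if the monodromy is trivial, and to none otherwise. For residually trivial $\gamma$ the monodromy has $p$-power order, so it is trivial for high iterates. Now apply Lemma \ref{cycle}.
\end{proof}

These definitions and lemmas apply equally to $I$. There the trace of $t^n$ is simply $\sum_{\gamma'}\cN_n(\gamma',C')$. If $C'$ is pro-$p$, every $\gamma'$ that occurs is residually trivial. Hence, by Lemma \ref{level}, the number
\begin{equation}\label{mass}
\Mass(\theta):=\vol(C')\,m'_\theta(C')
\end{equation}
does not depend on the pro-$p$ group $C'$.

\subsection{Differences of multiplicities}
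For a function $m$ of the weight, put
\[\nabla m(\lambda)=\sum_{\Sigma\subset\Phi_M^+}(-1)^{|\Sigma|}m(\lambda_\Sigma).\]
Thus $\nabla$ is the product of the difference operators along the positive roots of $M$. From now on, $R_n(C)$ is formed with the function
\[c(\gamma)=\varepsilon(\gamma)\sum_{j\nu_\gamma=\nu}c_\mu(\gamma,j).\]
It satisfies $c(\gamma^p)=c(\gamma)$ by (C1), as $p$ is odd.

\begin{prop}\label{periodic}
Let $\mu$ be any Hodge cocharacter. On deep weights, $\nabla m_\theta(\mu,\cdot,C)$ is periodic. Its mean value $\bar m_\theta(\mu,C)$ satisfies
\[\sum_\theta\bar m_\theta(\mu,C)[\theta(t)]=\lim R_n(C).\]
If $M=T$, then $m_\theta(\mu,\lambda,T(\Z_p))$ depends only on the restriction of the deep weight $\lambda$ to $T(\F_p)$.
\end{prop}
\begin{proof}
Put $\Omega=\sum_{\Sigma\subset\Phi^+}(-1)^{|\Sigma|}\Theta_{\mu,\lambda_\Sigma}$. We compute the limit of $p^{n\pr{\lambda,\nu}}\cG(F_n,\Omega)$ in two ways.

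By Theorem \ref{arthur}, the term for $\Sigma$ is $p^{n\pr{\lambda-\lambda_\Sigma,\nu}}$ times the trace of $t^n$ on $H(\mu,\lambda_\Sigma)^{K_C\K^p}$. It tends to $0$ unless $\Sigma\subset\Phi_M^+$.

By \eqref{char}, $\Omega(\gamma)=\sum_jc_\mu(\gamma,j)\lambda(j\gamma)$, and
\[p^{n\pr{\lambda,\nu}}\lambda(j\gamma)=p^{n\pr{\lambda,\nu-j\nu_\gamma}}\lambda(jm_\gamma).\]
This is divisible by $p^n$ unless $j\nu_\gamma=\nu$. By Lemma \ref{cycle} we may replace $\lambda(jm_\gamma)$ by its Teichm\"uller representative. Hence
\[\sum_\theta\nabla m_\theta(\mu,\lambda,C)[\theta(t)]=\lim\sum_\gamma\varepsilon(\gamma)\cN_n(\gamma,C)\sum_{j\nu_\gamma=\nu}c_\mu(\gamma,j)[\lambda(jm_\gamma)].\]
The map $\lambda\mapsto[\lambda(jm_\gamma)]$ is a character of $X^*(T)$ whose order divides the prime-to-$p$ order of $C$. It is trivial exactly when $\gamma$ is residually trivial. This proves the first two assertions. If $M=T$, then $jm_\gamma\in C$, which proves the last.
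\end{proof}

\section{Comparison with algebraic modular forms}

In this section $M$ is relevant and $\mu$ is $M$-balanced.

\subsection{Matching of conjugacy classes}
Consider pairs $(\gamma,j)$, where $\gamma$ is a strongly regular rational element with centralizer $S$, and $j$ is a marking that maps the $\Q_p$-split part of $S$ onto $A_M$. Let $\mathcal X'$ be the set of $I(\Q)$-classes of such pairs in $I$. Let $\mathcal X$ be the set of $G(\Q)$-classes of such pairs in $G$ for which $j$ is $\mu$-special.

\begin{lemma}\label{match}
Fix $x\in T(\C)$ and a conjugacy class $\mathcal O$ of $G(\A_f^p)$. Then $\mathcal X$ and $\mathcal X'$ contain the same number of classes with $j\gamma=x$ and $\gamma\in\mathcal O$. The markings identify all their centralizers over $\Q$.
\end{lemma}
\begin{proof}
Given a pair on either side, put $\mu_S=j^{-1}\mu$. Its average $\bar\mu_S$ is a rational cocharacter of the $\Q_p$-split part of $S$. Since $\mu$ is balanced, $(\bar\mu_S,\bar\mu_S)=(\mu_S,\bar\mu_S)=0$. So $\bar\mu_S$ is central. By Theorem \ref{special} (2) and (3), if one of the two sets is non-empty then so is the other, and they contain pairs with the same torus $S$.

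The marking is determined by $\gamma$ and $x$. So on each side we are counting rational classes within one stable class. In $I(\R)$, stably conjugate elements are conjugate. In $G$, a stable conjugate of $(\gamma,j)$ is $\mu$-special if and only if it is $G(\R)$-conjugate to $(\gamma,j)$. This holds because $G(\R)$ is transitive on $X$, with stabilizers compact modulo the center. Hence the two numbers are the orders of
\[\ker\Big(H^1(\Q,S)\to H^1(\Q,G_1)\times\prod_{v\ne p}H^1(\Q_v,S)\Big)\]
for $G_1=G$ and $G_1=I$, where $v=\infty$ is included.

A class in $H^1(\Q,G_1)$ that is trivial at $\infty$ is trivial if and only if its image in $H^1_{\rm ab}(\Q,G_1)$ is trivial \cite[Thm.~5.12]{Borovoi}. The map $H^1(\Q,S)\to H^1_{\rm ab}(\Q,G_1)$ depends only on $S$ and its coroots. So the two kernels are equal.
\end{proof}

\subsection{The mean multiplicity}

\begin{prop}\label{compare}
There is a constant $c_M\ne0$, independent of $\theta$, $C$ and the $M$-balanced cocharacter $\mu$, such that
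\[\vol(C)\,\bar m_\theta(\mu,C)=c_M\Mass(\theta).\]
\end{prop}
\begin{proof}
Let $\phi$ be the Euler--Poincar\'e function of $M(\Q_p)/A_M(\Q_p)$ \cite[\S2]{Kottwitz}. It is a linear combination of the orientation characters of the stabilizers $M_\sigma$ of facets $\sigma$ of the building, and $\phi(1)\ne0$. Its orbital integral at a regular element with centralizer $S$ is $\vol(S(\Q_p)/A_M(\Q_p))^{-1}$ if $S$ is elliptic in $M$, and is $0$ otherwise.

Let $C_\sigma$ be the maximal compact subgroup of $M_\sigma$. As $p$ is odd, the orientation characters are trivial on topologically unipotent elements. On these elements, therefore, $\phi=\sum_\sigma b_\sigma1_{C_\sigma}$, with $\sum b_\sigma=\phi(1)$. Summing \eqref{count} over $\sigma$ and using Lemma \ref{level}, we get
\begin{equation}\label{ep}
\phi(1)\vol(C)\lim R_n(C)=\lim\sum_\gamma c(\gamma)\,\omega_n(\gamma),
\end{equation}
where
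\[\omega_n(\gamma)=\frac{\vol(S(\Q)\backslash S(\A_f))\,O_\gamma(f^n)}{\vol(S(\Q_p)/A_M(\Q_p))}.\]
The sum is over the $\gamma$ that are $G(\Q_p)$-conjugate to an elliptic element of $M$ of the form $a^nm$, with $m$ topologically unipotent.

For such $\gamma$, a marking with $j\nu_\gamma=\nu$ maps the $\Q_p$-split part of $S$ onto $A_M$. Let $\alpha$ be a real root of $S$. As $S$ is cuspidal, $\alpha^\vee$ is defined over $\Q$, so $j\alpha^\vee\in X_*(A_M)$. Since $\mu$ is balanced, $\pr{\alpha,j^{-1}\mu}=0$. By (C3), only $\R$-elliptic $\gamma$ contribute. By \eqref{ellchar}, the sum in \eqref{ep} is then $(-1)^d\sum\omega_n(\gamma)$, taken over the $(\gamma,j)\in\mathcal X$ such that $a^{-n}j\gamma$ is topologically unipotent. Here we use that geometrically conjugate cocharacters defined over $\Q_p$ are conjugate over $\Q_p$.

The same computation for $I$ uses the Euler--Poincar\'e function $\phi'$ of $M'$. Each $\gamma'$ has $|W_M|$ markings with $j\nu_{\gamma'}=\nu$. We obtain
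\[|W_M|\,\phi'(1)\sum_\theta\Mass(\theta)[\theta(t)]=\lim\sum\omega_n(\gamma'),\]
taken over the $(\gamma',j)\in\mathcal X'$ such that $a^{-n}j\gamma'$ is topologically unipotent. By Lemma \ref{match}, the sums over $\mathcal X$ and $\mathcal X'$ agree for each $n$. Proposition \ref{periodic} now gives the result, with $c_M=(-1)^d|W_M|\phi'(1)/\phi(1)$.
\end{proof}

\section{Growth of multiplicities and Hecke eigensystems}

In \S\S\ref{ssbdry}--\ref{sspos}, $M$ and $\mu$ are arbitrary and $C$ is a pro-$p$ group. Put
\[D_\theta(\lambda)=\sum_{w\in W_M}m_\theta(w\mu,\lambda,C).\]
Let $\mathcal P$ be the span of the polynomials $\prod_{\beta\in\Psi\cap\Phi^+}\pr{\lambda+\rho,\beta^\vee}$, where $\Psi$ runs over the root subsystems of $\Phi_M$. Each generator is homogeneous in $\lambda+\rho$, of degree at most $|\Phi_M^+|$. It is harmonic for a $W$-invariant Laplacian, being a $W_\Psi$-alternating polynomial of least degree.

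\subsection{The boundary terms}\label{ssbdry}
For $M_1=M$ or $G$, put
\[\Xi^{M_1}_\lambda=\sum_{w\in W_{M_1}}\ \sum_{\Sigma\subset\Phi^+\smallsetminus\Phi_{M_1}}(-1)^{|\Sigma|}\,\Theta_{w\mu,\lambda_\Sigma}.\]

\begin{lemma}\label{poly}
Fix $t\in\mathcal S$. There are $P_n\in\mathcal P$ such that the following holds for every $\lambda$ that is $W_M$-conjugate to a strictly dominant weight.
\begin{itemize}
\item[(1)] The numbers $p^{n\pr{\lambda,\nu}}\cG(F_n,\Xi_\lambda^G)$, for all $n\ge1$, are bounded.
\item[(2)] $p^{n\pr{\lambda,\nu}}\cG(F_n,\Xi_\lambda^M)-P_n(\lambda)\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Group the classes $\gamma$ according to the rational Levi subgroup $L=Z_G(A_S^\Q)$. Then $\cG$ is a fixed rational combination of finitely many sums over $L(\Q)$-classes. We treat one of them, and choose a rational parabolic subgroup $Q=LN_Q$.

We first extract a factor from $\cN_n(\gamma,C)$. Make $N_Q(\A_f)\backslash Y$ into a graph: the number of edges from $y$ to $y'$ is the number of edges from one lift of $y$ to all lifts of $y'$. The group $L(\Q)$ acts on it, and $S(\Q)$ acts freely. Let $\cN_n^Q(\gamma)$ count its $n$-cycles over $\gamma$. Lemma \ref{cycle} holds for this graph, with the same proof. Put
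\[\delta(\gamma)=\det(1-\gamma^{-1}\mid{\rm Lie}\,N_Q),\qquad b(\gamma)=\sum_{\alpha}\max(0,-\pr{\alpha,\nu_\gamma}),\]
where $\alpha$ runs over the roots of $S$ in $N_Q$. Let $\delta^0(\gamma)$ be the factor of $\delta(\gamma)$ coming from the roots with $\pr{\alpha,\nu_\gamma}=0$.

To compare the two counts, sum over a fiber of $Y\to N_Q(\A_f)\backslash Y$ and substitute $u\mapsto u^{-1}\gamma u\gamma^{-1}$ in $N_Q$. At $\ell\ne p$ this gives the usual factor $|\delta(\gamma)|_\ell^{-1}$. At $p$ only elements centralizing $\nu_\gamma$ occur, and the factor is $|\delta^0(\gamma)|_p^{-1}$. By the product formula,
\begin{equation}\label{descent}
\cN_n(\gamma,C)=\pm\,p^{nb(\gamma)}\,\delta(\gamma)\,\cN_n^Q(\gamma).
\end{equation}
The sign is that of $\delta(\gamma)$, and it is unchanged when $\gamma$ is replaced by an odd power.

Next we show that $\delta(\gamma)$ clears the denominators of $\Xi_\lambda^{M_1}(\gamma)$. By \eqref{char} we have $\Xi^{M_1}_\lambda(\gamma)=\sum_j\xi_j(j\gamma)$, where
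\begin{align*}
\xi_j&=\sum_{w\in W_{M_1}}c_{w\mu}(\gamma,wj)\,\frac{e^{w^{-1}\lambda}}{\prod_{\alpha\in\Phi_{M_1}^+}(1-e^{-w^{-1}\alpha})}\\
&=\frac{\sum_{w}c_{w\mu}(\gamma,wj)\sgn(w)\,e^{w^{-1}\cdot\lambda}}{\prod_{\alpha\in\Phi_{M_1}^+}(1-e^{-\alpha})}.
\end{align*}
The imaginary roots of $S$ are the roots of $L$. Let $\Psi$ be the set of $\beta\in\Phi_{M_1}$ with $\beta\circ j$ imaginary. By (C2), $c_{w\mu}(\gamma,wj)$ is constant on cosets $wW_\Psi$. By Weyl's character formula, the last numerator is divisible in $\Z[X^*(T)]$ by $\prod_{\beta\in\Psi\cap\Phi^+}(1-e^{-\beta})$. Call the quotient $\zeta_j$. When $M_1=M$, Weyl's dimension formula shows that $\lambda\mapsto\zeta_j(1)$ lies in $\mathcal P$.

Write $\delta(\gamma)=\delta_j(j\gamma)$, where $\delta_j$ is the product of the $1-e^{-\alpha}$ with $\alpha\circ j$ in $N_Q$. Every root of $\Phi_{M_1}\smallsetminus\Psi$ occurs in this product up to sign. Hence $\delta_j\xi_j\in\Z[X^*(T)]$.

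Give the monomial $e^\chi$ the order $-\pr{\chi,j\nu_\gamma}$, so that its value at $j\gamma$ has valuation $n$ times its order. This defines a valuation on the fraction field of $\Z[X^*(T)]$. The order of $\delta_j$ is $-b(\gamma)$. Each $1-e^{-\alpha}$ has order at most $0$, so the first formula for $\xi_j$ shows that its order is at least $-\max_{w}\pr{w^{-1}\lambda,j\nu_\gamma}\ge-\pr{\lambda,\nu}$. Therefore
\begin{equation}\label{term}
p^{n\pr{\lambda,\nu}+nb(\gamma)}\,(\delta_j\xi_j)(j\gamma)\in O.
\end{equation}
With \eqref{descent}, this proves (1).

Let $M_1=M$. If $j\nu_\gamma\ne\nu$, the last inequality is strict, and \eqref{term} is divisible by $p^n$. If $j\nu_\gamma=\nu$, the part of $\delta_j\xi_j$ of order $-\pr{\lambda,\nu}-b(\gamma)$ is $\zeta_j$ times a monomial with a sign independent of $\lambda$. The other monomials contribute multiples of $p^n$. Along the $p$-power iterates of a fixed cycle, the polynomial $\delta_j\xi_j$ does not change, and $m_\gamma\to1$ because $C$ is pro-$p$. So \eqref{term} tends to $\pm\zeta_j(1)$ along these iterates. By Lemma \ref{cycle}, we may replace each term \eqref{term} by $0$ or $\pm\zeta_j(1)$, with a total error tending to $0$. The resulting sum is the required $P_n(\lambda)$.
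\end{proof}

\subsection{Positivity}\label{sspos}

\begin{prop}\label{harmonic}
On deep weights, $D_\theta$ is a polynomial in $\mathcal P$, and it is zero for all but finitely many $\theta$. For deep $\lambda$ and each simple root $\alpha$ of $M$, this polynomial satisfies
\[D_\theta(\lambda)+D_\theta(s_\alpha\cdot\lambda)\le0.\]
\end{prop}
\begin{proof}
Let $\lambda$ be deep. As in the proof of Proposition \ref{periodic}, the terms of $\Xi^M_\lambda$ with $\Sigma\ne\emptyset$ vanish in the limit. So Lemma \ref{poly} (2) gives $P_n(\lambda)\to\sum_\theta D_\theta(\lambda)[\theta(t)]$.

An element of $\mathcal P$ is determined by its values at a fixed finite set of deep weights. Hence $P_n$ converges in $\mathcal P$, say to $P_t$. By the independence of the characters $[\theta]$, each $D_\theta$ lies in $\mathcal P$. Only the finitely many $\theta$ occurring in those fixed weights have $D_\theta\ne0$, and $P_t=\sum_\theta[\theta(t)]D_\theta$.

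Write $s=s_\alpha$. For $\Sigma\subset\Phi^+\smallsetminus\Phi_M$, Lemma \ref{poly} applies to both $\lambda_\Sigma$ and $s\cdot\lambda_\Sigma=s(\lambda_\Sigma+\alpha)$, and these weights have the same pairing with $\nu$. Let $t$ act on the $K_C\K^p$-invariants of $\mathcal E_\alpha(w\mu,\lambda_\Sigma)$ by $p^{\pr{\lambda_\Sigma,\nu}}F_1$. Apply Lemma \ref{wall} and Lemma \ref{poly} (1) to $\Xi^G_{\lambda_\Sigma}+\Xi^G_{s\cdot\lambda_\Sigma}$. They show that the powers of $t$ have bounded trace on the direct sum of these spaces over $w\in W$. So all eigenvalues of $t$ on them lie in $O$.

Since $s$ permutes $\Phi^+\smallsetminus\Phi_M$, we have
\[\Xi^M_\lambda+\Xi^M_{s\cdot\lambda}=\sum_{w\in W_M}\sum_\Sigma(-1)^{|\Sigma|}\big(\Theta_{w\mu,\lambda_\Sigma}+\Theta_{sw\mu,\,s\cdot\lambda_\Sigma}\big).\]
By the integrality just proved, the terms with $\Sigma\ne\emptyset$ again vanish in the limit. Hence
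\[P_t(\lambda)+P_t(s\cdot\lambda)=-\lim\sum_{w\in W_M}\tr\big(t^n\mid\mathcal E_\alpha(w\mu,\lambda)^{K_C\K^p}\big).\]
As a function of $t$, the right side is the negative of a sum of characters of $\mathcal S$. Comparing the coefficients of $[\theta]$ gives the inequality.
\end{proof}

\begin{cor}\label{positive}
If $D_\theta\ne0$, then $\nabla D_\theta$ is a non-zero constant.
\end{cor}
\begin{proof}
Let $D^{\rm top}\ne0$ be the leading homogeneous part of $D_\theta$ in the variable $\lambda+\rho$. It is harmonic. Let $\alpha$ be a simple root of $M$. On the closed dominant chamber we have $D^{\rm top}\ge0$, because $D_\theta$ is a multiplicity, and $D^{\rm top}+s_\alpha D^{\rm top}\le0$, by Proposition \ref{harmonic}. So $D^{\rm top}$ vanishes on the wall of $\alpha$. By the reflection principle, $s_\alpha D^{\rm top}=-D^{\rm top}$.

Thus $D^{\rm top}$ is $W_M$-alternating, of degree at most $|\Phi_M^+|$. It is therefore a non-zero multiple of $\prod_{\beta\in\Phi_M^+}\beta^\vee$. The operator $\nabla$ kills all polynomials of lower degree, and it takes this product to a positive constant.
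\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\vartheta$ be a system of eigenvalues occurring in \eqref{cuspside} or \eqref{algside}. The function $\nu\mapsto\vartheta(T_\nu)$ is multiplicative, by Lemma \ref{hyper} in the first case and by the Iwahori decomposition of $U_r$ in the second. So the set where it is non-zero is a face $\Lambda_M^+$ of $\Lambda_{M_*}^+$, for some $M\supset M_*$. Thus $\vartheta$ is the extension by zero of an $M$-ordinary system $\theta$. The group $M$ is relevant, and $w\mu$ is $M$-balanced for all $w\in W_M$.

It suffices to show that, on each side, the extension by zero $\vartheta$ of an $M$-ordinary system $\theta$ occurs if and only if $\Mass(\theta)\ne0$. Note that any other extension of $\theta$ restricts to an $M_1$-ordinary system for some $M_1$ with $M_*\subset M_1\subsetneq M$.

Consider \eqref{algside}. By \eqref{mass}, $\theta$ has multiplicity $\Mass(\theta)/\vol(U_r\cap M')$ at level $U_r$. So $\Mass(\theta)\ne0$ if $\vartheta$ occurs. The $M_1$-ordinary systems have total multiplicity $O(\vol(U_r\cap M_1')^{-1})$, which is of smaller order as $r\to\infty$. Hence $\vartheta$ occurs for large $r$ if $\Mass(\theta)\ne0$.

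Suppose that $\vartheta$ occurs in \eqref{cuspside}. By Lemma \ref{hyper}, $m_\theta(\mu,\lambda,M(\Z_p))>0$ for some deep $\lambda$. So $D_\theta\ne0$ for a pro-$p$ group $C\subset M(\Z_p)$. By Corollary \ref{positive} and Proposition \ref{compare},
\[0\ne\nabla D_\theta=\sum_{w\in W_M}\bar m_\theta(w\mu,C)=|W_M|\,c_M\Mass(\theta)/\vol(C).\]

Conversely, let $\Mass(\theta)\ne0$, and put $m(\lambda)=m_\theta(\mu,\lambda,M(\Z_p))$. Suppose that $\vartheta$ does not occur in \eqref{cuspside}. By Lemma \ref{hyper}, $m(\lambda)$ is then at most the total multiplicity of the $M_1$-ordinary systems with $M_1\subsetneq M$. By Proposition \ref{harmonic} for these groups,
\begin{equation}\label{small}
m(\lambda)=O\big(|\lambda|^{|\Phi_M^+|-1}\big).
\end{equation}
Let $\tilde m(\lambda)$ be the average of $m(\lambda+\eta)$ over a set of dominant representatives $\eta$ for the periods in Proposition \ref{periodic}. By Proposition \ref{compare}, $\nabla\tilde m$ is a non-zero constant $c$. Take $\lambda$ far enough from the walls. Telescoping in the direction of each positive root of $M$ gives
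\[\sum_{\Sigma\subset\Phi_M^+}(-1)^{|\Sigma|}\,\tilde m(r\lambda_\Sigma)=c\,r^{|\Phi_M^+|}\qquad(r\ge1).\]
This contradicts \eqref{small}.
\end{proof}

\begin{remark}\label{removeq}
Let $\K^p$ be any neat level, with no Iwahori factor, and let $\vartheta$ be a system for the spherical operators and the $T_\nu$. Suppose that there is a split hyperspecial prime $q\neq p$ at which the mod $p$ Satake parameter $s$ of $\vartheta$ has trivial stabilizer in $W$ and satisfies $\alpha^\vee(s)\ne q$ for all $\alpha$. Then every unramified principal series lifting $s$ is irreducible \cite{Kato}. So every form of Iwahori level at $q$ lifting $s$ is unramified at $q$. Theorem \ref{main} therefore holds for $\vartheta$ at the level $\K^p$ itself.
\end{remark}

\section{Holomorphic forms on a Hilbert modular surface}

We prove Theorem \ref{counter}. The obstruction is the $L$-indistinguishability of Labesse and Langlands \cite{LL}.

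Let $F=\Q(\sqrt3)$ and $E=F(i)$. The extension $E/F$ is unramified at all finite places, and the different $\mathfrak d=(2\sqrt3)$ of $F$ has a generator of negative norm. Let $G\subset{\rm Res}_{F/\Q}\GL_2$ be the subgroup with determinant in $\mathbb G_m$. We take $\K_{13}$ to be an Iwahori subgroup, $\K_{37}$ the principal congruence subgroup of level $37$, and $\K_\ell=G(\Z_\ell)$ otherwise. The primes $13$ and $37$ split completely in $E$.

Let $p\equiv5\pmod{12}$. Then $p$ is inert in $F$, so the quaternion algebra of discriminant $p$ splits over $F_p$, and $M_0=T$. The balanced cocharacters are those with $i(\mu)=1$. For a good place $v$ of $F$, let $\tau_v$ be the Hecke operator of ${\rm diag}(\varpi_v,\varpi_v^{-1})$. Its eigenvalue determines the adjoint Satake parameter.

\subsection{A form with complex multiplication}
Fix a large multiple $\kappa$ of $4$. Let $\psi$ be the composite of the norm from $E$ to $\Q(i)$ with the Hecke character $(z)\mapsto z^\kappa$. Its automorphic induction $\Pi$ to $\GL_2(\A_F)$ is everywhere unramified, of parallel weight $\kappa+1$. Let $\lambda$ be the corresponding deep weight of $G$.

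\begin{lemma}\label{cm}
The $\tau_v$-eigenvalues of $\Pi$ occur in $H(\mu,\lambda)^\K$ for $i(\mu)=1$. They occur in no holomorphic cusp form of level $\K$.
\end{lemma}
\begin{proof}
Take the spherical vector of $\Pi$ that is holomorphic at the first real place and antiholomorphic at the second. Its restriction to $G(\A)$ has a non-zero Fourier coefficient at $1/(2\sqrt3)$. This proves the first claim.

A cusp form on $\SL_2(\A_F)$ with the same adjoint parameters as $\Pi$ is the restriction of a vector of $\Pi$ \cite{LL,Ram}. Apply this to the $G(\widehat\Z)$-translates of a holomorphic form of level $\K$. After projecting, we may assume that the vector is holomorphic at both real places and is fixed by $\SL_2(O_{F_v})$ at every $v$ inert in $E$. At those $v$ it is then spherical. So its Fourier coefficient at $\xi$, on $\SL_2(F\otimes\R)\SL_2(\widehat O_F)$, vanishes unless $\xi$ is totally positive and $\xi\mathfrak d$ has even valuation at every inert prime. But the quadratic character of $E/F$ takes the value $\sgn N_{F/\Q}(2\sqrt3\,\xi)=-1$ on $\xi\mathfrak d$. So all these coefficients vanish, and the form is zero by strong approximation.
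\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Let $\vartheta$ be the reduction of the system of eigenvalues in Lemma \ref{cm}, refined in any way at $13$. It occurs in \eqref{algside} by Theorem \ref{main}.

Write $p=\varpi\bar\varpi$, where $\varpi=x+iy$ is a non-unit in $O$. Let $\nu(z)={\rm diag}(z,z^{-1})$. The adjoint Satake parameter of $\Pi_p$ is $(\bar\varpi/\varpi)^{\pm2\kappa}$, and $\pr{\lambda+\rho,\nu}=2\kappa$. So $\vartheta$ is $T$-ordinary, with
\[\vartheta(T_\nu)=\bar\varpi^{4\kappa}=(2x)^{4\kappa}\quad\text{in }k.\]
We choose $p$ with the following two properties.
\begin{itemize}
\item[(a)] No holomorphic eigenform of weight $\lambda$ and level $\K$ is congruent to $\Pi$ at all $\tau_v$ with $v\nmid p$.
\item[(b)] $\vartheta(T_\nu)^2\ne1$.
\end{itemize}
The group $\K$ does not depend on $p$, so Lemma \ref{cm} shows that (a) excludes finitely many primes. A prime $p\le B$ violating (b) divides $(2x)^{8\kappa}-1$ for some $0<x\le\sqrt B$. There are $O(\sqrt B\log B)$ such primes. So infinitely many $p\equiv 5\pmod{12}$ remain.

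Suppose that $\vartheta$ comes from a holomorphic eigenform of deep weight $\lambda'$. Its adjoint lift \cite{GJ} has a three-dimensional $p$-adic Galois representation, by \cite[Thm.~2.1.1]{BLGGT}, or by class field theory in the dihedral case. This representation is crystalline at $p$. Since the form is ordinary, weak admissibility shows that its semisimplification at $p$ is $\chi'\oplus1\oplus\chi'^{-1}$. Here $\chi'$ is a character of $F_p^\times$ such that $\chi'(p)$ is the unit eigenvalue of $u_\nu$, and
\[\chi'(z)=(\lambda'+\rho)\big({\rm diag}(z,z^{-1})\big)^{\pm1}\qquad(z\in O_{F_p}^\times),\]
with a sign that depends only on conventions. The form $\Pi$ gives a character $\chi$ in the same way.

By the Chebotarev and Brauer--Nesbitt theorems, $\chi'\equiv\chi^{\pm1}$. Both $\chi(p)$ and $\chi'(p)$ reduce to $\vartheta(T_\nu)$, so (b) forces $\chi'\equiv\chi$. Hence $\lambda'$ and $\lambda$ agree on the elements of $T(\F_p)$ of determinant one. So $\lambda'$ agrees on $T(\F_p)$ with $\lambda+r\det$ for some $r\in\Z$.

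By the last assertion of Proposition \ref{periodic}, $\vartheta$ then comes from a holomorphic form of weight $\lambda+r\det$, which has level $\K$ by Lemma \ref{hyper}. Twisting by a power of $|\det|$ gives a holomorphic form of weight $\lambda$ and level $\K$ with the same $\tau_v$-eigenvalues. This contradicts (a). \qed

\end{document}
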